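\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,bbm,stmaryrd}
\usepackage[margin=1in]{geometry}
\usepackage[round]{natbib}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{remark}{Remark}

\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}[1]{\mathbb{P}\left\{#1\right\}}
\newcommand{\One}[1]{\mathbbm{1}\left\{#1\right\}}
\newcommand{\Var}{\mathrm{Var}}
\newcommand{\dtv}{\mathrm{d}_{\mathrm{TV}}}
\newcommand{\D}{\mathrm{D}}
\newcommand{\score}{\mathsf{s}}
\newcommand{\dd}{\,\mathsf{d}}
\newcommand{\Zbag}{\lbag Z\rbag}
\newcommand{\Ical}{\mathcal{I}}
\newcommand{\Jcal}{\mathcal{J}}
\newcommand{\eps}{\epsilon}
\newcommand{\beps}{\bar\epsilon}

\title{Sharp Coverage Bounds in the Unified Theory\\ of Conformal Prediction}
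\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Barber and Tibshirani bound the miscoverage of a broad class of conformal
methods by the nominal level $\alpha$ plus a total variation distance to a
reference distribution. We replace this bound by an exact formula. Allowing the
reference to be a measure of any finite mass gives a smaller bound, which for
smoothed p-values equals the worst-case miscoverage over score functions, for
every data distribution and every level. We then evaluate the worst case for
full conformal prediction with a symmetric score and independent data, when the
training distributions lie at average total variation distance $\beps$ from the
test distribution. The existing bound is $\alpha+2\beps$, to first order. We
prove $\alpha+\beps+O(1/n)$ when $\alpha+\beps<1/2$, and $\alpha+\beps+o(1)$
whenever $\alpha+2\beps\le1$. Neither the coefficient of $\beps$ nor this last
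range can be improved, and the total variation theorem cannot give the result.
\end{abstract}

\section{Introduction}

Conformal prediction \citep{vovk2005} turns the output of any learning
algorithm into a prediction set. Given training points $Z_i=(X_i,Y_i)$,
$i\in[n]$, and a test feature $X_{n+1}$, the set misses $Y_{n+1}$ with
probability at most $\alpha$, provided that $Z=(Z_1,\dots,Z_{n+1})$ is
exchangeable. Several variants of standard conformal prediction (CP) address
settings in which this assumption or this guarantee is inadequate:
\begin{itemize}
\item weighted conformal prediction (WCP), for a known or estimated
  distribution shift \citep{tibshirani2019,lei2021};
\item nonexchangeable conformal prediction (NexCP), for unknown drift
  \citep{barber2023};
\item randomly-localized conformal prediction (RLCP), for approximate
  conditional coverage \citep{hore2023}.
\end{itemize}
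\citet{barber2025} showed that each of these methods conditions on partial
information $U$ and computes a p-value from a posited law for $Z\mid U$. Their
main theorem bounds the excess miscoverage by a total variation (TV) distance.
How much coverage can such a method actually lose?

\paragraph{Our contributions.}
Theorem~\ref{thm:main} answers this question exactly. It strengthens the
unified theorem under the same assumptions, and a single score function attains
the new bound at all levels at once. The worst-case miscoverage is a concave
function of $\alpha$, and the TV bound is its tangent line of slope one.
Sharper guarantees for WCP, NexCP and RLCP follow directly.

Most of the technical work lies in evaluating the worst case under drift. Let
the data be independent, and let $\beps$ be the average TV distance from the
training distributions to the test distribution. For full conformal prediction,
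\citet{barber2023} bound the miscoverage by $\alpha+2\beps$, to first order. We
show that the factor $2$ can be removed for every symmetric score, up to a
vanishing remainder, throughout the range $\alpha+2\beps\le1$
(Theorems~\ref{thm:drift} and~\ref{thm:combined}). The improved bound fails
whenever $\alpha+\beps<1<\alpha+2\beps$ (Proposition~\ref{prop:lower}).
Theorem~\ref{thm:combined} also allows WCP and NexCP weights to be used
together, a possibility raised by \citet{barber2025}.

\paragraph{Additional related work.}
The proof of Theorem~\ref{thm:main} uses classical tools: the conditional
Neyman--Pearson argument of \citet{lehmann1949} and convex duality for
composite hypotheses \citep{cvitanic2001}. The conjugacy between power curves
and the divergences used below is familiar from differential privacy
\citep{dong2022}. \citet{tibshirani2026} apply testing theory to the
universality and efficiency of conformal prediction under exchangeability.

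More is known when the score is trained on separate data.
\citet{cauchois2024} treat shifts bounded in $f$-divergence,
\citet{plassier2024} treat heterogeneous calibration data, \citet{paul2026}
give Kolmogorov--Smirnov bounds for independent scores, and
\citet{barber2025time} give sharp bounds for mixing time series. In full
conformal prediction every score may depend on the whole dataset, and this is
the source of the difficulty in Section~\ref{sec:new}. The closest result there
is the multiplicative bound in the appendix of \citet{barber2023}, which
assumes Huber contamination. Our marking of data points in
Section~\ref{sec:drift} builds on that argument. The principle that a symmetric
function of independent observations carries little information about their
order also appears in compound decision theory \citep{greenshtein2009,han2024}.

\section{Background}

All spaces are standard Borel and all functions are measurable. We write
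$\Zbag$ for the multiset, or bag, of entries of $Z$, and $z^k$ for the vector
$z$ with entries $k$ and $n+1$ swapped. For finite measures $P$ and $Q$, define
\[
\D(P,Q)=\sup_A\{P(A)-Q(A)\}=\sup_{0\le\phi\le1}\int\phi\dd(P-Q).
\]
This equals $\dtv(P,Q)$ for two distributions, and it cannot increase when the
same map is applied to both measures. We write $|Q|$ for the mass of $Q$, and
$hQ$ for the measure with density $h$ relative to $Q$. The largest measure
below both $P$ and $Q$ is $P\wedge Q$, and its mass is $|P|-\D(P,Q)$.

\subsection{The unified framework}

The framework of \citet{barber2025} has three components: a random variable
$U$ that determines $\Zbag$; a real-valued score $\score(z,u)$; and a posited
conditional distribution $Q_u=Q_{Z\mid U=u}$, supported on the orderings of the
bag. The p-value and its smoothed version are
\begin{align*}
p&=Q_U\{z:\score(z,U)\ge\score(Z,U)\},\\
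p^\circ&=Q_U\{z:\score(z,U)>\score(Z,U)\}
 +\xi\cdot Q_U\{z:\score(z,U)=\score(Z,U)\},
\end{align*}
where $\xi$ is an independent uniform variable on $[0,1]$. Miscoverage is the
event $p\le\alpha$, and we take $\alpha\in(0,1)$ throughout. Let
$S=\score(Z,U)$, and let $T$ be the $(1-\alpha)$-quantile of $\score(\cdot,U)$
under $Q_U$. Then $p\le\alpha$ if and only if $S>T$.

Let $P$ be the true law of $(Z,U)$. For a finite measure $\mu$ on the space of
$U$, let $Q^\mu=Q_{Z\mid U}\times\mu$. For a statistic $V$ of $(Z,U)$, write
$P_V$ and $Q_V^\mu$ for the images of these measures under $V$.

\begin{theorem}[{\citealt[Theorem 2]{barber2025}}]\label{thm:bt}
For every score,
\[
\PP{p\le\alpha}\le\alpha+\inf_{|\mu|=1}\dtv(P_{S,T},Q^\mu_{S,T}).
\]
\end{theorem}

\subsection{Two facts about p-values}

If $Z\sim Q_u$, then $p^\circ$ is uniform on $[0,1]$ \citep{vovk2005}. Also,
for any weights $a_j\ge0$, scores $s_j$ and $t\ge0$,
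\begin{equation}\label{eq:budget}
\sum_j a_j\One{\textstyle\sum_l a_l\One{s_l\ge s_j}\le t}\le t
\end{equation}
\citep[Lemma A1]{harrison2012}. To see this, consider the index with the lowest
score among those counted on the left.

\section{A sharp unified theory}

We drop the requirement that the reference measure $\mu$ have mass one, and
charge $\alpha$ per unit of mass. For a statistic $V$ and $a\in[0,1]$, define
\begin{equation}\label{eq:beta}
\beta_V(a)=\inf_{\mu}\Big\{a|\mu|+\D(P_V,Q^\mu_V)\Big\},
\end{equation}
where $\mu$ ranges over all finite nonnegative measures. Write
$\beta=\beta_{Z,U}$, which does not depend on the score. Each $\beta_V$ is
concave and nonnegative.

\subsection{Main theorem}

\begin{theorem}\label{thm:main}
For any $P$ and any $Q_{Z\mid U}$, the following hold.
\begin{itemize}
\item[(a)] For every score and every $\alpha$,
\[
\PP{p\le\alpha}\le\beta_{S,T}(\alpha)\le\beta(\alpha)
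\qquad\text{and}\qquad \PP{p^\circ\le\alpha}\le\beta(\alpha).
\]
\item[(b)] There is a score for which $\PP{p^\circ\le\alpha}=\beta(\alpha)$ for
all $\alpha\in(0,1)$. If all atoms of $Q_{Z\mid U}$ have mass at most
$q<\alpha$, the same score satisfies
$\PP{p\le\alpha}\ge(1-q/\alpha)\beta(\alpha)$.
\item[(c)] For every fixed statistic $V$,
\[
\inf_{|\mu|=1}\dtv(P_V,Q^\mu_V)=\max_{a\in[0,1]}\{\beta_V(a)-a\}.
\]
\end{itemize}
\end{theorem}

\begin{remark}
Restricting \eqref{eq:beta} to $|\mu|=1$ recovers Theorem~\ref{thm:bt}. By part
(c), that theorem charges each level with the largest gap over all levels. The
new bound is strictly smaller unless $\alpha$ maximizes $\beta_{S,T}(a)-a$,
where the statistic $(S,T)$ is held fixed as $a$ varies.
\end{remark}

\begin{remark}
For scores of the form $\score(z_{n+1},u)$, the same proof applies with
$Z_{n+1}$ in place of $Z$, so the worst case within this class is
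$\beta_{Z_{n+1},U}(\alpha)$. The upper bound $\beta(\alpha)$ uses only validity
under each $Q_u$. It therefore also covers the Monte Carlo, importance sampling
and unnormalized p-values of \citet[Section 5]{barber2025}.
\end{remark}

\subsection{Proof of Theorem~\ref{thm:main}}

\paragraph{Part (a).}
Let $\phi(z,u)$ be the probability of miscoverage given $(Z,U)=(z,u)$, for
either p-value. Then $\int\phi\dd Q_u\le\alpha$ for each $u$, so
$\int\phi\dd Q^\mu\le\alpha|\mu|$. If $\phi$ is a function of $V$, then
\[
\int\phi\dd P=\int\phi\dd Q^\mu+\int\phi\dd(P-Q^\mu)
\le\alpha|\mu|+\D(P_V,Q^\mu_V).
\]
Take $V=(S,T)$ for $p$ and $V=(Z,U)$ for $p^\circ$. The inequality
$\beta_{S,T}\le\beta$ holds because $\D$ cannot increase under a map.

\paragraph{Part (b).}
Let $P_u$ be the true law of $Z\mid U=u$, and put
$\ell(z,u)=P_u\{z\}/Q_u\{z\}\in[0,\infty]$, with $0/0=0$. Sort the orderings of
the bag by increasing $\ell$, breaking ties by a fixed Borel order. Let
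$\score(z,u)$ be the rank of $z$.

Fix $\alpha$, and let $\tau(u)$ be the $(1-\alpha)$-quantile of $\ell(\cdot,u)$
under $Q_u$, so that
\[
Q_u\{\ell>\tau\}\le\alpha<Q_u\{\ell\ge\tau\}.
\]
Since $\alpha\tau\le P_u\{\ell\ge\tau\}\le1$, the measure $\mu=\tau P_U$ is
finite. The miscoverage probability $\phi$ of $p^\circ$ equals $1$ on
$\{\ell>\tau\}$ and $0$ on $\{\ell<\tau\}$, and it satisfies
$\int\phi\dd Q_u=\alpha$. The signed measure $P_u-\tau(u)Q_u$ is nonnegative on
$\{\ell>\tau\}$, zero on $\{\ell=\tau\}$, and nonpositive on $\{\ell<\tau\}$.
Hence $\int\phi\dd(P-Q^\mu)=\D(P,Q^\mu)$, and
\[
\PP{p^\circ\le\alpha}=\alpha|\mu|+\D(P,Q^\mu)\ge\beta(\alpha).
\]
Part (a) gives equality. Finally, this score has no ties, so $p\le p^\circ+q$.
Thus $\PP{p\le\alpha}\ge\beta(\alpha-q)\ge(1-q/\alpha)\beta(\alpha)$, by
concavity.

\paragraph{Part (c).}
The function $\psi(\lambda)=\inf_{|\mu|=\lambda}\D(P_V,Q^\mu_V)$ is convex on
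$[0,\infty)$ and takes values in $[0,1]$. It has a subgradient $-a$ at
$\lambda=1$, which means that $\psi(\lambda)\ge\psi(1)-a(\lambda-1)$ for all
$\lambda$. Taking $\lambda=0$ and $\lambda\to\infty$ shows $a\in[0,1]$. For
this $a$ we have
$\beta_V(a)=\inf_\lambda\{a\lambda+\psi(\lambda)\}=a+\psi(1)$. For every other
$a'$ we have $\beta_V(a')\le a'+\psi(1)$. \qed

\section{Special cases: sharpening known results}

\subsection{Weighted conformal prediction}

Let $Z_1,\dots,Z_n\sim F$ and $Z_{n+1}\sim G$ be independent. WCP takes
$U=\Zbag$ and gives an ordering $z$ probability proportional to $w(z_{n+1})$.
We scale the weight function $w>0$ so that $|wF|=1$.

\begin{corollary}\label{cor:wcp}
For WCP, $\PP{p\le\alpha}\le
\inf_{\lambda\ge0}\{\lambda\alpha+\D(G,\lambda wF)\}$.
\end{corollary}

\begin{proof}
Under $F^n\times wF$, the law of $Z$ given its bag is $Q_{Z\mid U}$. Let $\mu$
be $\lambda$ times the law of this bag. Then
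$\D(P,Q^\mu)=\D(F^n\times G,F^n\times\lambda wF)=\D(G,\lambda wF)$.
\end{proof}

The choice $\lambda=1$ gives the bound of \citet{lei2021}. For $F=N(0,1)$,
$G=N(1,1)$, $w\equiv1$ and $\alpha=0.01$, that bound is $0.393$, while
Corollary~\ref{cor:wcp} gives $0.093$.

\subsection{Nonexchangeable conformal prediction}\label{sec:nexcp}

Fix weights $\omega_1,\dots,\omega_n\ge0$ summing to one, and a test weight
$\omega_{n+1}=\delta\ge\max_{i\le n}\omega_i$. NexCP draws $K=k$ with
probability $\omega_k/(1+\delta)$, computes $S_i=\score(Z_i,Z^K)$, and uses
\begin{equation}\label{eq:nexcp}
p=\frac1{1+\delta}\sum_{i=1}^{n+1}\omega_i\One{S_i\ge S_{n+1}}.
\end{equation}
Let $g(z)=(\score(z_1,z),\dots,\score(z_{n+1},z))$.

\begin{corollary}
For any law of $Z$, the p-value \eqref{eq:nexcp} satisfies
\[
\PP{p\le\alpha}\le\inf_{\lambda\ge0}\bigg\{\lambda\alpha+
\sum_{k=1}^{n+1}\frac{\omega_k}{1+\delta}\,
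\D\big(P_{g(Z^k)},\lambda P_{g(Z)}\big)\bigg\}.
\]
\end{corollary}

\begin{proof}
By \citet[Section 4.4]{barber2025}, \eqref{eq:nexcp} is at least the unified
p-value with $U=Z^K$ and $Q_u$ the law of $u^K$. For that p-value, $(S,T)$ is a
function of $(K,g(U))$. Take $\mu=\lambda P_Z$. Given $K=k$, the vector $g(U)$
has law $P_{g(Z^k)}$ under $P$, and measure $\lambda P_{g(Z)}$ under $Q^\mu$.
Apply Theorem~\ref{thm:main}(a).
\end{proof}

Here $\lambda=1$ gives the bound of \citet{barber2023}.

\subsection{Randomly-localized conformal prediction}

For exchangeable data, RLCP takes $U=(\Zbag,\tilde X_{n+1})$, where
$\tilde X_{n+1}$ is a noisy copy of $X_{n+1}$, and $Q_{Z\mid U}$ is the true
conditional law. Fix a set $A$ with $\PP{X_{n+1}\in A}>0$, and let
$\pi=\PP{X_{n+1}\in A\mid U}$.

\begin{corollary}
For RLCP, $\PP{p^\circ\le\alpha\mid X_{n+1}\in A}\le
\E[\min(\alpha,\pi)]/\E[\pi]$, with equality for the score
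$\One{x_{n+1}\in A}$. The upper bound also holds for $p$.
\end{corollary}

\begin{proof}
Let $P$ be the law of $(Z,U)$ given $X_{n+1}\in A$. Let $\mu$ have density
$\One{\pi>\alpha}/\E[\pi]$ relative to the unconditional law of $U$. Then
$|\mu|=\PP{\pi>\alpha}/\E[\pi]$ and
$\D(P,Q^\mu)=\E[\pi\One{\pi\le\alpha}]/\E[\pi]$, which gives the bound. For the
stated score, $p^\circ=\xi\pi$ whenever $X_{n+1}\in A$, which gives equality.
\end{proof}

The sharpest bound in \citet[Section 4.5]{barber2025} has
$\alpha\pi+\pi(1-\pi)$ in place of $\min(\alpha,\pi)$. This is strictly larger
unless $\pi\in\{0,\alpha,1\}$.

\section{Special cases: new results}\label{sec:new}

In this section $Z_1\sim F_1,\dots,Z_n\sim F_n$ and $Z_{n+1}\sim G$ are
independent. Unless stated otherwise the score is symmetric, so that
$S_i=\score(Z_i,\Zbag)$. We write $m=\PP{p\le\alpha}$.

\subsection{CP and NexCP under distribution drift}\label{sec:drift}

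\subsubsection{Method and theory}

We use the p-value \eqref{eq:nexcp}. Standard CP is the case
$\omega_i=\delta=1/n$. Put
\[
\eps_i=\dtv(F_i,G),\qquad \beps=\sum_{i=1}^n\omega_i\eps_i.
\]
\citet[Lemma 1]{barber2023} give
$m\le\alpha+(1+\delta)^{-1}\sum_i\omega_i(2\eps_i-\eps_i^2)$.

\begin{theorem}\label{thm:drift}
For every symmetric score, the following hold.
\begin{itemize}
\item[(a)] If $\beps<1$, then
$\displaystyle m\le\frac{\alpha}{1-\beps}+\frac{\beps}{1+\delta}$.
\item[(b)] If $1-2(\alpha+\beps)>\sqrt{8\delta}$, then
$\displaystyle m\le\alpha+\beps+\frac{2\delta}{1-2(\alpha+\beps)}$.
\end{itemize}
\end{theorem}

For standard CP with $n=1000$ and $\alpha=\eps_i=0.1$, the guaranteed coverage
rises from $71.0\%$ to $79.6\%$. The example in
Proposition~\ref{prop:lower}(a) has coverage $80.0\%$.

\subsubsection{View from the unified framework}

\paragraph{Choice of $\mu$.}
Write $F_i\wedge G=r_iG$, so that $0\le r_i\le1$ and
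$\int(1-r_i)\dd G=\eps_i$. Fix a function $h$ with values in $[0,1]$. Since
$hr_iG\le F_i$, we can attach independent marks $B_i\in\{0,1\}$ to the training
points so that $\PP{Z_i\in\cdot\,,B_i=1}=hr_iG$. Define
\[
N=\delta+\sum_{i=1}^n\omega_iB_i,\qquad b_i=\E[B_i],\qquad
b=\sum_{i=1}^n\omega_ib_i,\qquad c=\int h\dd G,
\]
and assume $b>0$. In the NexCP instance of the framework, our reference measure
is the law of $Z$ tilted by $(1+\delta)h(Z_{n+1})/N$. By the next lemma, which
is proved in Appendix~\ref{app:moments}, its mass is at most $c/b$. The mass
may exceed one.

\begin{lemma}\label{lem:moments}
We have $\E[N^{-1}]\le1/((1+\delta)b)$ and $\E[N^{-2}]\le2/b^2$.
\end{lemma}

\paragraph{Change of measure.}
Let $\phi_j(Z)$ indicate that
$\sum_l\omega_l\One{S_l\ge S_j}\le\alpha(1+\delta)$, so that
$m=\E[\phi_{n+1}]$. Define
\[
N_0=\delta(1-h(Z_{n+1}))+\sum_{i=1}^n\omega_iB_i(1-r_i(Z_{n+1})),
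\qquad R=N_0/N\in[0,1].
\]

\begin{lemma}\label{lem:swap}
We have $\E[\phi_{n+1}(1-R)]\le\alpha c/b$. Moreover, writing $\E_z$ and
$\Var_z$ for moments conditional on $Z_{n+1}=z$,
\[
\E_z[R]\le\frac{\E_z[N_0]}{(1+\delta)b},\qquad
\Var_z(R)\le\frac{8\delta\,\E_z[N_0]}{b^2}.
\]
\end{lemma}

\begin{proof}
Since the score is symmetric and $\omega_i\le\delta$, we have
$\phi_{n+1}(Z)\le\phi_i(Z^i)$. Put $N_{-i}=N-\omega_iB_i$. We claim that
\[
\E\Big[\frac{\phi_{n+1}B_ir_i(Z_{n+1})}{N}\Big]
\le\E\Big[\frac{\phi_i\,h(Z_{n+1})}{N_{-i}+\omega_i}\Big]
\le\E\Big[\frac{\phi_i\,h(Z_{n+1})}{N}\Big].
\]
On the left, the denominator is $N_{-i}+\omega_i$, and $(Z_i,Z_{n+1})$ is
integrated against $hr_iG\times r_iG$. Swapping the two coordinates turns this
measure into $r_iG\times hr_iG\le F_i\times hG$, which proves the first
inequality. The second holds because $N\le N_{-i}+\omega_i$. Multiply by
$\omega_i$, sum over $i$, and add $\E[\delta\phi_{n+1}h(Z_{n+1})/N]$. By
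\eqref{eq:budget} and Lemma~\ref{lem:moments},
\[
\E[\phi_{n+1}(1-R)]\le
\E\Big[\frac{h(Z_{n+1})}{N}\sum_{j=1}^{n+1}\omega_j\phi_j\Big]
\le\alpha(1+\delta)c\,\E[N^{-1}]\le\frac{\alpha c}{b}.
\]

For $k=1,2$ we have $\E[B_iN^{-k}]\le b_i\E[N^{-k}]$, because $N^{-k}$
decreases in $B_i$. Therefore $\E_z[N_0N^{-k}]\le\E_z[N_0]\E[N^{-k}]$. The case
$k=1$ gives the bound on the mean.

For the variance, let $\eta_i=1-r_i(z)$. Setting $B_i$ to zero changes $R$ by
$\omega_iB_i|\eta_i-R|/N_{-i}$, and $N_{-i}\ge N/2$. Also, $R$ is a weighted
average of numbers in $[0,1]$, so $\sum_i\omega_iB_i(\eta_i-R)^2\le N_0$. The
Efron--Stein inequality gives $\Var_z(R)\le4\delta\,\E_z[N_0N^{-2}]$, and the
case $k=2$ completes the proof.
\end{proof}

\paragraph{Validity.}
The first part of the theorem uses $h\equiv1$. For the second, we take $h$ to
be the conditional probability of coverage.

\begin{proof}[Proof of Theorem~\ref{thm:drift}]
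With $h\equiv1$ we have $c=1$, $b=1-\beps$, and
$\E[N_0]=\sum_i\omega_i\eps_i(1-\eps_i)\le\beps(1-\beps)$.
Lemma~\ref{lem:swap} gives $m\le\alpha/b+\E[R]$, and part (a) follows.

For part (b), fix $0<x<1/2$ with $x\le m$. Put $\phi=(x/m)\phi_{n+1}$ and
$f(z)=\E_z[\phi]$, and choose $h=1-f$, so that $c=1-x$. Define
\[
\eta(z)=\sum_{i=1}^n\omega_i(1-r_i(z)),\qquad v=\int h\eta\dd G.
\]
Then $\int f\eta\dd G=\beps-v$ and $b=c-v$, which is positive because
$v\le\beps<1/2$. Since $b_i\le c$, we have $\E_z[N_0]\le\delta+c\eta(z)$. Since
$\Var_z(\phi)\le f(z)h(z)$, Lemma~\ref{lem:swap} and Cauchy--Schwarz give
\[
b\,\E_z[\phi R]\le f(z)(\delta+c\eta(z))
+\sqrt{8\delta f(z)h(z)(\delta+c\eta(z))}.
\]
The lemma also gives $x\le\alpha c/b+\E[\phi R]$. Integrating over $z$ and
using Cauchy--Schwarz again,
\[
(c-v)x\le\alpha c+\delta x+c(\beps-v)+\sqrt{8\delta xc(\delta+v)}.
\]
Rearrange, and then maximize over the value of $\delta+v$, to get
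\[
c(x-\alpha-\beps)\le\delta c-(c-x)(\delta+v)+\sqrt{8\delta xc(\delta+v)}
\le\delta c+\frac{2\delta xc}{c-x}.
\]
As $c-x=1-2x$, this says that $x-\alpha-\beps\le\delta/(1-2x)$.

Now let $\kappa=1-2(\alpha+\beps)$ and $x=\alpha+\beps+2\delta/\kappa$. The
assumption $\kappa>\sqrt{8\delta}$ gives $1-2x>\kappa/2$, so this $x$ violates
the last inequality. Hence $m<x$.
\end{proof}

\subsection{Combining WCP and NexCP weights}\label{sec:combined}

\subsubsection{Method and theory}

We now reach the full range of levels and allow both kinds of weights. Let
$\omega_1,\dots,\omega_n\ge0$ sum to one. Let $w_1,\dots,w_n\ge0$ be functions
with $\sum_i\omega_i|w_iF_i|=1$. Put $a_i=\omega_iw_i$, and assume
$a_i\le\delta$ for $i\in[n]$. For any function $a_{n+1}>0$, define
\begin{equation}\label{eq:combined}
p=\frac{\sum_{i=1}^{n+1}a_i(Z_i)\One{S_i\ge S_{n+1}}}
{\sum_{i=1}^{n+1}a_i(Z_i)}.
\end{equation}
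Let $\eps_i=\D(G,w_iF_i)$ and $\beps=\sum_i\omega_i\eps_i$, which agrees with
the earlier notation when $w_i\equiv1$. Define $m^*$ as the unique solution of
\[
\sum_{i=1}^n\omega_i(m^*-\eps_i)_+=\alpha.
\]
Note that $m^*\le\alpha+\beps$.

\begin{theorem}\label{thm:combined}
For every symmetric score, the p-value \eqref{eq:combined} satisfies the
following.
\begin{itemize}
\item[(a)] If $\gamma=1-\alpha-2\beps\ge0$, then
\[
m\le m^*+\frac8\alpha\min\Big\{\delta^{1/4},\frac{\delta^{1/2}}\gamma\Big\}.
\]
\item[(b)] If $\eps_i\le1/3$ and $w_iF_i\le LG$ for all $i\in[n]$, then
\[
m\le\alpha+\dtv\Big(G,\sum_{i=1}^n\omega_iw_iF_i\Big)+6\sqrt{L\delta}.
\]
\end{itemize}
\end{theorem}

For WCP, where $\omega_i=1/n$ and $w_i=w$, \citet[Theorem 12]{barber2025} prove
$m\le\alpha+\beps+n^{-1}\sum_i\dtv(F_i,\bar F)$, with $\bar F$ the average of
the $F_i$. For bounded $w$, part (a) replaces this drift term by a remainder
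that vanishes with $n$. Under the conditions of part (b), drifts in different
directions cancel, and WCP with $w=\mathsf dG/\mathsf d\bar F$ is
asymptotically valid.

\subsubsection{View from the unified framework}

\paragraph{Change of measure.}
We follow the two steps of Theorem~\ref{thm:main}(a): validity under a
reference law, and then a change of measure. The reference is
$F_1\times\dots\times F_n\times H$, where $H$ is built from the training
distributions that are closest to $G$. A single swap no longer suffices,
because $H$ may charge points that $F_i$ does not. We therefore move such
points through a second training index $j$. This leads to the following lemma,
proved in Appendix~\ref{app:twostep}. Write
$\omega(\Ical)=\sum_{i\in\Ical}\omega_i$.

\begin{lemma}\label{lem:twostep}
Let $t>0$ and $\Ical,\Jcal\subseteq[n]$ satisfy $\omega(\Jcal)\ge2t$, with
$\eps_j\le1/2$ and $\eps_i+\eps_j\le1-t$ for all $i\in\Ical$ and $j\in\Jcal$.
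Let $L\ge1$, and let $0\le q_i\le L$ be functions with $q_iG\le w_iF_i$. Then
$f(z)=\PP{p\le\alpha\mid Z_{n+1}=z}$ satisfies
\[
\sum_{i\in\Ical}\omega_i\int fq_i\dd G\le\alpha+\frac{2\sqrt{L\delta}}t.
\]
\end{lemma}

\paragraph{Validity.}
It remains to choose the two index sets.

\begin{proof}[Proof of Theorem~\ref{thm:combined}]
For part (b), take $\Ical=\Jcal=[n]$, $t=1/3$ and $q_iG=w_iF_i$ in
Lemma~\ref{lem:twostep}, and use $m=\int f\dd G$.

For part (a), let $0<t\le(\alpha+\gamma)/2=1/2-\beps$, put $s=(2t-\gamma)_+$,
and define
\[
\Jcal=\{j:\eps_j\le\beps+t\},\qquad \Ical=\{i:\eps_i\le m^*-s\}.
\]
Markov's inequality gives $\omega(\Jcal)\ge t/(\beps+t)\ge2t$. Also
$m^*-s\le1-\beps-\gamma-s\le1-\beps-2t$. So the lemma applies, with
$q_iG=G\wedge w_iF_i$ and $L=1$. Since $\int fq_i\dd G\ge m-\eps_i$, it gives
\[
\sum_{i\in\Ical}\omega_i(m-\eps_i)\le\alpha+2\sqrt\delta/t.
\]
On the other hand, the definition of $m^*$ gives
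$\sum_{i\in\Ical}\omega_i(m^*-\eps_i)\ge\alpha-s$. As $m^*\le1$, this also
shows $\omega(\Ical)\ge\alpha-s$. Subtracting, we find for $s<\alpha$ that
\[
m-m^*\le\frac{2\sqrt\delta/t+s}{\alpha-s}.
\]
If $\gamma>0$, the choice $t=\gamma/2$ gives $4\sqrt\delta/(\alpha\gamma)$. If
$\delta^{1/4}\le\alpha/4$, the choice $t=\delta^{1/4}$ gives at most
$8\delta^{1/4}/\alpha$. If $\delta^{1/4}>\alpha/4$, this last bound is trivial.
\end{proof}

\subsection{Optimality}

The next result shows that the leading term, the range and the symmetry
assumption are all sharp. Its proof is in Appendix~\ref{app:lower}.

\begin{proposition}\label{prop:lower}
Consider the p-value \eqref{eq:nexcp}.
\begin{itemize}
\item[(a)] For any weights and any $\eps_1,\dots,\eps_n\in[0,1]$ with
$\alpha+\beps\le1$, there are distributions with $\dtv(F_i,G)=\eps_i$ and a
symmetric score such that $m\ge m^*-3\sqrt\delta/\alpha$. For standard CP with
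all $\eps_i=\eps<1-\alpha$, the same example has $m=\alpha+\eps-O(1/n)$.
\item[(b)] If $\alpha+\eps<1<\alpha+2\eps$, there is a sequence of examples for
standard CP with $n\to\infty$, $\beps=\eps$ and $\lim m>\alpha+\eps$.
\item[(c)] If $\alpha+\eps<1$ and nonsymmetric scores are allowed, NexCP with
equal weights and all $\eps_i=\eps$ can have
$m\to\alpha+(2-\alpha-\eps)\eps$.
\end{itemize}
\end{proposition}

Thus, for standard CP and fixed $\eps<1-\alpha$, the worst-case miscoverage
subject to $\beps\le\eps$ tends to $\alpha+\eps$ if and only if
$\alpha+2\eps\le1$.

\begin{remark}\label{rmk:mass}
Reference measures of mass one cannot give this conclusion.
Appendix~\ref{app:lower} gives examples for standard CP, with $\beps$
arbitrarily small, in which
$\inf_{|\mu|=1}\dtv(P_{S,T},Q^\mu_{S,T})\ge\beps+\beps^2/4-o(1)$ at every level
$\alpha$. So no choice of reference distribution in Theorem~\ref{thm:bt} yields
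$\alpha+\beps+o(1)$.
\end{remark}

\section{Discussion}

Once the reference measure is allowed any mass, the unified bound describes the
worst-case miscoverage exactly. For independent data and symmetric scores, the
worst case of full conformal prediction is asymptotically attained by a fixed
score, as long as $\alpha+2\beps\le1$. Beyond that threshold a data-dependent
score can do more harm, because the bag can reveal which part of the sample
space contains the test point.

Two questions remain open here. First, Theorems~\ref{thm:drift}(b)
and~\ref{thm:combined} have remainder terms. We have neither proved nor
disproved that standard CP satisfies $m\le\alpha+\beps$ for every finite $n$
when $\alpha+2\beps\le1$. Second, when $\alpha+\beps<1<\alpha+2\beps$, we have
the upper bound of Theorem~\ref{thm:drift}(a) and the lower bound of
Proposition~\ref{prop:lower}(b), but we have not identified the limiting worst
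case as a function of $(\alpha,\beps)$.

{\small
\begin{thebibliography}{99}

\bibitem[Barber et~al.(2023)]{barber2023}
R.~F. Barber, E.~J. Cand\`es, A.~Ramdas, and R.~J. Tibshirani.
Conformal prediction beyond exchangeability.
\emph{Annals of Statistics}, 51(2), 2023.

\bibitem[Barber and Pananjady(2025)]{barber2025time}
R.~F. Barber and A.~Pananjady. Predictive inference for time series: why is
split conformal effective despite temporal dependence? arXiv:2510.02471, 2025.

\bibitem[Barber and Tibshirani(2025)]{barber2025}
R.~F. Barber and R.~J. Tibshirani. Unifying different theories of conformal
prediction. arXiv:2504.02292, 2025.

\bibitem[Cauchois et~al.(2024)]{cauchois2024}
M.~Cauchois, S.~Gupta, A.~Ali, and J.~C. Duchi. Robust validation: confident
predictions even when distributions shift.
\emph{Journal of the American Statistical Association}, 119, 2024.

\bibitem[Cvitani\'c and Karatzas(2001)]{cvitanic2001}
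J.~Cvitani\'c and I.~Karatzas. Generalized Neyman--Pearson lemma via convex
duality. \emph{Bernoulli}, 7(1), 2001.

\bibitem[Dong et~al.(2022)]{dong2022}
J.~Dong, A.~Roth, and W.~J. Su. Gaussian differential privacy.
\emph{Journal of the Royal Statistical Society, Series B}, 84(1), 2022.

\bibitem[Greenshtein and Ritov(2009)]{greenshtein2009}
E.~Greenshtein and Y.~Ritov. Asymptotic efficiency of simple decisions for the
compound decision problem. \emph{IMS Lecture Notes--Monograph Series}, 57, 2009.

\bibitem[Han and Niles-Weed(2024)]{han2024}
Y.~Han and J.~Niles-Weed. Approximate independence of permutation mixtures.
arXiv:2408.09341, 2024.

\bibitem[Harrison(2012)]{harrison2012}
M.~T. Harrison. Conservative hypothesis tests and confidence intervals using
importance sampling. \emph{Biometrika}, 99(1), 2012.

\bibitem[Hore and Barber(2023)]{hore2023}
R.~Hore and R.~F. Barber. Conformal prediction with local weights:
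randomization enables robust guarantees. arXiv:2310.07850, 2023.

\bibitem[Lehmann and Stein(1949)]{lehmann1949}
E.~L. Lehmann and C.~Stein. On the theory of some non-parametric hypotheses.
\emph{Annals of Mathematical Statistics}, 20(1), 1949.

\bibitem[Lei and Cand\`es(2021)]{lei2021}
L.~Lei and E.~J. Cand\`es. Conformal inference of counterfactuals and
individual treatment effects.
\emph{Journal of the Royal Statistical Society, Series B}, 83(5), 2021.

\bibitem[Paul and Kuchibhotla(2026)]{paul2026}
M.~Paul and A.~K. Kuchibhotla. On a probability inequality for order statistics
with applications to bootstrap, conformal prediction, and more.
arXiv:2604.15229, 2026.

\bibitem[Plassier et~al.(2024)]{plassier2024}
V.~Plassier, N.~Kotelevskii, A.~Rubashevskii, et~al. Efficient conformal
prediction under data heterogeneity. arXiv:2312.15799, 2024.

\bibitem[Tibshirani et~al.(2019)]{tibshirani2019}
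R.~J. Tibshirani, R.~F. Barber, E.~J. Cand\`es, and A.~Ramdas. Conformal
prediction under covariate shift.
\emph{Advances in Neural Information Processing Systems}, 32, 2019.

\bibitem[Tibshirani et~al.(2026)]{tibshirani2026}
R.~J. Tibshirani, R.~F. Barber, and A.~Ramdas. Conformal prediction through the
lens of hypothesis testing: universality, impossibility, and optimality.
arXiv:2608.27310, 2026.

\bibitem[Vovk et~al.(2005)]{vovk2005}
V.~Vovk, A.~Gammerman, and G.~Shafer.
\emph{Algorithmic Learning in a Random World}. Springer, 2005.

\end{thebibliography}}

\appendix
\section{Additional proofs}

\subsection{Proof of Lemma~\ref{lem:moments}}\label{app:moments}

An inequality of the first type is used in the contamination analysis of
\citet{barber2023}. We prove both inequalities together. For $s\ge0$, put
$x=e^{-s\delta}$. Since $\omega_i/\delta\le1$, Jensen's inequality and the
weighted arithmetic--geometric mean inequality give
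\[
\E[e^{-sN}]\le x\prod_{i=1}^n\big(1-b_i(1-x)\big)^{\omega_i/\delta}
\le x\big(1-b(1-x)\big)^{1/\delta}.
\]
We have $N^{-1}=\int_0^\infty e^{-sN}\dd s$ and
$(N(N+\delta))^{-1}=\delta^{-1}\int_0^\infty e^{-sN}(1-x)\dd s$. Substituting
$y=b(1-x)$, we obtain
\begin{align*}
\E\Big[\frac1N\Big]&\le\frac1{\delta b}\int_0^1(1-y)^{1/\delta}\dd y
=\frac1{(1+\delta)b},\\
\E\Big[\frac1{N(N+\delta)}\Big]&\le\frac1{\delta^2b^2}
\int_0^1y(1-y)^{1/\delta}\dd y\le\frac1{b^2}.
\end{align*}
Finally, $N\ge\delta$ implies $N^{-2}\le2/(N(N+\delta))$. \qed

\subsection{Proof of Lemma~\ref{lem:twostep}}\label{app:twostep}

Put $q=\sum_{i\in\Ical}\omega_iq_i$, so that $\int q\dd G\le1$. We must bound
$\int fq\dd G$. The hypotheses force $t\le1/2$. We may assume
$\sqrt\delta\le t/2$, since otherwise the claim is trivial.

\paragraph{Notation.}
For a test point $z$ and a training vector $x=(x_1,\dots,x_n)$, define
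\[
\Delta(z,x)=\sum_{l=1}^na_l(x_l)
\big(\One{\score(x_l,u)\ge\score(z,u)}-\alpha\big),
\qquad u=\lbag x_1,\dots,x_n,z\rbag,
\]
and let $\chi_k(z,x)=\One{\Delta(z,x)\le k\delta}$. Every summand lies in
$[-\alpha\delta,(1-\alpha)\delta]$. Transposing two entries of $x$ preserves
the bag and changes only two summands. Hence $\chi_0(z,x)\le\chi_2(z,x')$ for
any such transposition $x'$.

Let $\Phi_k$, a function of $z$, be the mean of $\chi_k(z,\cdot)$ under
$F_1\times\dots\times F_n$. Let $\Phi_k[i\leftarrow M]$ be the same mean with
$F_i$ replaced by the distribution $M$, and similarly for two replacements. The
event $p\le\alpha$ implies $\Delta\le0$, so $f\le\Phi_0$.

\paragraph{Validity under the reference law.}
Fix $x$ and a further point $y$. Let $x^{(i)}$ be $x$ with entry $i$ replaced
by $y$. All the pairs $(x_i,x^{(i)})$ have the same bag $u$. If
$\chi_2(x_i,x^{(i)})=1$, then restoring the $i$th summand gives
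\[
\sum_la_l(x_l)\One{\score(x_l,u)\ge\score(x_i,u)}
\le\alpha\sum_la_l(x_l)+3\delta.
\]
By \eqref{eq:budget}, $\sum_ia_i(x_i)\chi_2(x_i,x^{(i)})$ is at most the same
right-hand side. Integrate over $x\sim F_1\times\dots\times F_n$ and $y\sim H$,
and use $q_iG\le w_iF_i$. For every distribution $H$, this gives
\begin{equation}\label{eq:reference}
\sum_{i\in\Ical}\omega_i\int q_i\,\Phi_2[i\leftarrow H]\dd G\le\alpha+3\delta.
\end{equation}

\paragraph{Replacing one factor.}
Let $\Psi$ be the mean of a function $\psi\in[0,1]$ under a product
distribution. Suppose that $M_l$ has density $\rho_l\le K_l$ relative to the
$l$th factor. Then for any coefficients $c_l$,
\begin{equation}\label{eq:bessel}
\Big|\sum_lc_l\big(\Psi[l\leftarrow M_l]-\Psi\big)\Big|
\le\frac12\Big(\sum_lc_l^2K_l\Big)^{1/2}.
\end{equation}
Indeed, the sum on the left is the covariance of $\psi$ with $\sum_lc_l\rho_l$.
The $\rho_l$ are independent with variances at most $K_l$, and
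$\Var(\psi)\le1/4$.

\paragraph{Choice of $H$.}
Discard indices with $\omega_i=0$, and put $C_i=G\wedge w_iF_i$. For
$i\in\Ical$ and $j\in\Jcal$, define
\[
\nu_j=\frac{\omega_j}{\omega(\Jcal)},\qquad
H_j=\frac{C_j}{|C_j|}=h_jG,\qquad
H=\sum_{j\in\Jcal}\nu_jH_j,\qquad
M_{ij}=\frac{C_i\wedge C_j}{|C_i\wedge C_j|}.
\]
We have $|C_j|\ge1/2$, so $h_j\le2$. Both $C_i$ and $C_j$ lie below $G$, so
$|C_i\wedge C_j|\ge1-\eps_i-\eps_j\ge t$. Since $\nu_j\le\omega_j/(2t)$ and
$\omega_lw_l\le\delta$, it follows that
\begin{equation}\label{eq:densities}
\nu_jH_j\le\frac\delta tF_j,\qquad
\omega_iM_{ij}\le\frac\delta tF_i,\qquad
\nu_jM_{ij}\le\frac\delta{2t^2}F_j.
\end{equation}

\paragraph{Change of measure.}
Fix $z$. Below, $i$ ranges over $\Ical$ and $j$ over $\Jcal$. We apply
\eqref{eq:bessel} three times, using the three bounds in \eqref{eq:densities}
in order. First,
\begin{equation}\label{eq:step1}
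\Phi_0\le\sum_j\nu_j\Phi_0[j\leftarrow H_j]+\frac12\sqrt{\delta/t}.
\end{equation}
Second, for each fixed $j$, using $\sum_i\omega_iq_i^2\le Lq$,
\begin{equation}\label{eq:step2}
\sum_{i\ne j}\omega_iq_i\,\Phi_0[j\leftarrow H_j]
\le\sum_{i\ne j}\omega_iq_i\,\Phi_0[i\leftarrow M_{ij},j\leftarrow H_j]
+\frac12\sqrt{L\delta q/t}.
\end{equation}
Transposing coordinates $i$ and $j$ shows that
\begin{equation}\label{eq:step3}
\Phi_0[i\leftarrow M_{ij},j\leftarrow H_j]
\le\Phi_2[i\leftarrow H_j,j\leftarrow M_{ij}].
\end{equation}
Third, fix $i$, and hold coordinate $i$ at a point $y$. Apply \eqref{eq:bessel}
over $j\ne i$ with coefficients $\nu_jh_j(y)$. The error is at most
$\frac12\{\delta\sum_j\nu_jh_j(y)^2/(2t^2)\}^{1/2}$. Integrating over
$y\sim G$, with Jensen's inequality and $\int h_j^2\dd G\le2$, gives
\begin{equation}\label{eq:step4}
\sum_{j\ne i}\nu_j\Phi_2[i\leftarrow H_j,j\leftarrow M_{ij}]
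\le\sum_{j\ne i}\nu_j\Phi_2[i\leftarrow H_j]+\frac{\sqrt\delta}{2t}.
\end{equation}
Multiply \eqref{eq:step1} by $q$, and apply
\eqref{eq:step2}--\eqref{eq:step4} to the terms with $i\ne j$. For the terms
with $i=j$, use $\Phi_0[i\leftarrow H_i]\le\Phi_2[i\leftarrow H_i]$. We obtain
\[
fq\le\sum_i\omega_iq_i\,\Phi_2[i\leftarrow H]
+\frac q2\sqrt{\frac\delta t}+\frac12\sqrt{\frac{L\delta q}t}
+\frac{q\sqrt\delta}{2t}.
\]
Integrate over $z\sim G$. By \eqref{eq:reference} and $\int q\dd G\le1$,
\[
\int fq\dd G\le\alpha+3\delta+\frac{3\sqrt{L\delta}}{2t}
\le\alpha+\frac{2\sqrt{L\delta}}t.
\]
The last step holds because $\sqrt\delta\le t/2$ and $t\le1/2$ imply
$3\delta\le3\sqrt\delta/(8t)$. \qed

\subsection{Proof of Proposition~\ref{prop:lower} and
Remark~\ref{rmk:mass}}\label{app:lower}

\paragraph{Part (a).}
We may assume $\delta\le1$. Let $G$ be uniform on $[0,1]$. Obtain $F_i$ from
$G$ by moving the mass of $(1-\eps_i,1]$ to $0$, and use the score
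$\score(z)=z$. Condition on $Z_{n+1}=1-x$, with $x<m^*$. Then $p\le\delta+W$,
where $W=\sum_{i\le n}\omega_i\One{Z_i\ge1-x}$. By convexity,
\[
\E[W]=\sum_{i=1}^n\omega_i(x-\eps_i)_+\le\alpha x/m^*.
\]
Also $\E[(\delta+W-\E[W])^2]\le\sigma^2$, where $\sigma^2=5\delta/4$. By
Markov's inequality, the conditional probability that $p>\alpha$ is at most
$\min\{1,\sigma^2\alpha^{-2}(1-x/m^*)^{-2}\}$. Integrating over $x\in(0,m^*)$
gives $m\ge m^*-2\sigma/\alpha\ge m^*-3\sqrt\delta/\alpha$.

For standard CP with $\eps_i=\eps$, let $k=\lfloor\alpha(n+1)\rfloor\ge1$. With
probability $\eps$ the test point exceeds $1-\eps$ and has the top rank.
Otherwise its rank is uniform among $1+\mathrm{Bin}(n,1-\eps)$ points. Thus
\[
m=\eps+\frac{\E[\min\{k,\mathrm{Bin}(n+1,1-\eps)\}]}{n+1}=\alpha+\eps-O(1/n).
\]

\paragraph{Part (b).}
Let $G$ be uniform on $(0,1]$, and put $I_1=(\rho,1]$ and $I_2=(0,\rho]$. Split
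the training points into groups of sizes $n_1=(1-\theta)n$ and $n_2=\theta n$,
with $\theta$ rational. In group $j$, draw from $G$ and replace the draw by
$-j$ if it falls outside $I_j$. Then $\beps=\rho+\theta(1-2\rho)$.

The bag has $n_j+1$ points in $I_j\cup\{-j\}$ exactly when $Z_{n+1}\in I_j$, so
it reveals this index $j$. The score $z\One{z\in I_j}$ is therefore symmetric.
Given $j$, the rank of the test point is uniform among
$1+\mathrm{Bin}(n_j,G(I_j))$ points. Hence
\begin{equation}\label{eq:twogroups}
m\to\min\Big\{1-\rho,\frac\alpha{1-\theta}\Big\}
+\min\Big\{\rho,\frac\alpha\theta\Big\}.
\end{equation}
Take $\rho=(\eps-\theta)/(1-2\theta)$, so that $\beps=\eps$. For small
$\theta$, the limit equals
\[
\rho+\frac\alpha{1-\theta}
=\alpha+\eps+\theta\Big(\frac\alpha{1-\theta}+2\rho-1\Big).
\]
The last bracket tends to $\alpha+2\eps-1>0$ as $\theta\to0$.

\paragraph{Remark~\ref{rmk:mass}.}
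In the same example, take $\theta=\rho<1/2$, so that $\beps=2\rho(1-\rho)$. At
level $a=(1-\rho)^2$, the limit in \eqref{eq:twogroups} is $1$. Define a new
symmetric score as the indicator that the original p-value of a point, computed
within its bag, is at most $a$. For this score $P\{S=1\}\to1$, while
$Q^\mu\{S=1\}\le a$ whenever $|\mu|=1$. The TV distance is therefore at least
$1-a-o(1)$, and $1-a=\beps+\rho^2\ge\beps+\beps^2/4$.

\paragraph{Part (c).}
Let each point be uniform on $[0,1]$ with probability $1-\eps$. Otherwise set
$Z_i=-i$ for $i\le n$, and $Z_{n+1}=2$. Let $\score(z,u)=3$ if $u_{n+1}=-k$ and
$z=u_k$ for some $k\in[n]$, and let $\score(z,u)=z$ otherwise. Suppose
$K\le n$, an event whose probability tends to one. If $Z_K=-K$ or $Z_{n+1}=2$,
the test point has the unique largest score. In the remaining case, which has
probability $(1-\eps)^2$, the miscoverage probability tends to
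$\alpha/(1-\eps)$. Therefore
\[
m\to1-(1-\eps)^2+\alpha(1-\eps)=\alpha+(2-\alpha-\eps)\eps. \qed
\]

\end{document}
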